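\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BC{\mathbb{C}}
\def\BP{\mathbb{P}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\sC{\mathsf{C}}
\def\sR{\mathsf{R}}
\def\sT{\mathsf{T}}
\def\sX{\mathsf{X}}
\def\add{\operatorname{add}}
\def\End{\operatorname{End}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\Im{\operatorname{Im}}
\def\ind{\operatorname{ind}}
\def\K{\operatorname{K}}
\def\Ker{\operatorname{Ker}}
\def\md{\mathsf{mod}\,}
\def\obj{\operatorname{obj}}
\def\rad{\operatorname{rad}}
\def\rank{\operatorname{rank}}
\def\spl{\operatorname{split}}
\def\tr{\operatorname{tr}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
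\newtheorem{Example}[Lemma]{Example}
\newtheorem{bfhpg}[Lemma]{}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Generalised friezes without cluster tilting]{Generalised friezes from rigid objects without cluster tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The modified Caldero-Chapoton map of Holm and J\o rgensen depends on a rigid object $R$ of a triangulated category $\sC$. If $\sC$ is $2$-Calabi-Yau and $R$ is a summand of a cluster tilting object, then it gives a generalised frieze in as many variables as $R$ has indecomposable summands.

\medskip
\noindent
We remove both hypotheses. If $\sC$ merely has a Serre functor, then there is a generalised frieze in $s$ variables, where $s$ counts the orbits of $\Sigma^{-1}\tau$ which consist of summands of $R$. In the $2$-Calabi-Yau case this is the number of summands, and in general it is the best possible bound. The exponents are rational, and they are integers if $\K_0(\sC)$ is finitely generated.

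\medskip
\noindent
The main tool is a reciprocity law for pairs of distinguished triangles. It also gives the exact number of variables when there is a cluster tilting object, answering a question of Holm and J\o rgensen. Finally, we prove a multiplication formula for extension spaces of any dimension.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Cluster categories are tied to cluster algebras by the Caldero-Chapoton map $X$, see \cite{CC}, \cite{CK}, \cite{Palu}. This map depends on a cluster tilting object and has Laurent polynomials as values. It turns direct sums into products, and
\[
  X(\tau c)X(c) - X(b) = 1
\]
for each Auslander-Reiten (AR) triangle $\tau c \rightarrow b \rightarrow c$, see \cite{CC}, \cite{DG}. A map with these two properties is called a frieze. If the right hand side is allowed to be $0$ or $1$, then it is called a {\em generalised frieze}. Holm and J\o rgensen showed in \cite{HJ1} and \cite{HJ2} how generalised friezes arise from rigid objects.

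Their construction of generalised friezes with Laurent polynomial values still needs a cluster tilting object in the background. This paper shows how to do without it. For example, the cluster tube of rank two has no cluster tilting objects, but a rigid object in it gives the generalised frieze in Figure \ref{fig:tube}.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccccccc}
  & \vdots && \vdots && \vdots && \vdots & \\
  \frac{4}{x} && x && \frac{4}{x} && x && \frac{4}{x} \\
  & 2 && 2 && 2 && 2 & \\
  x && \frac{4}{x} && x && \frac{4}{x} && x \\
  & 2 && 2 && 2 && 2 & \\
  \frac{3}{x} && x && \frac{3}{x} && x && \frac{3}{x}
\end{array}
\]
\caption{A generalised frieze on the AR quiver of the cluster tube of rank two, drawn periodically. The bottom row is the mouth of the tube, where the rigid object $R$ has the value $x$.}
\label{fig:tube}
\end{figure}

Throughout, $k$ is an algebraically closed field and $\sC$ is an essentially small $\Hom$-finite $k$-linear triangulated category with split idempotents, suspension $\Sigma$, and Serre functor $\Sigma\tau$. We fix a basic object $R = R_1 \oplus \cdots \oplus R_r$, with the $R_i$ indecomposable, which is rigid in the sense that $\sC(R,\Sigma R) = 0$. Put $E = \End_{\sC}(R)$ and
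\[
  G = \sC(R,\Sigma -) : \sC \rightarrow \md E.
\]
Let $A$ be a commutative ring, and let $\alpha : \obj\sC \rightarrow A$ and $\beta : \K_0(\md E) \rightarrow A$ send $0$ to $1$ and sums to products. The {\em modified Caldero-Chapoton map} of \cite{HJ2} is
\begin{equation}
\label{equ:CC}
  \rho(c) = \alpha(c) \sum_e \chi\big(\Gr_e(Gc)\big)\beta(e),
\end{equation}
where $\Gr_e$ is the variety of submodules of class $e$ and $\chi$ is the Euler characteristic with compact support.

By \cite[thm.\ A]{HJ2}, the map $\rho$ is a generalised frieze if $\alpha$ and $\beta$ are {\em frieze-like}, see Definition \ref{def:frieze_like} below. By \cite[thm.\ B]{HJ2}, there are frieze-like maps with values in $\BZ[x_1^{\pm 1},\ldots,x_r^{\pm 1}]$, using all the variables, provided that $\sC$ is $2$-Calabi-Yau and $R$ is a summand of a cluster tilting object $T$. The variables come from a quotient $\K_0^{\spl}(\add T)/N$, and they are counted by comparing the numbers of generators and relations.

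The theory has since been developed in two directions. In the $2$-Calabi-Yau setting with a cluster tilting subcategory, Pescod replaced the frieze-like condition by the simpler Condition F and proved a multiplication formula for one-dimensional extension spaces, see \cite[thms.\ 2.2 and 5.2]{Pescod}. J\o rgensen and Shah identified $\K_0^{\spl}(\add T)/N$ with the Grothendieck group of a relative extriangulated structure on $\sC$ which depends only on $R$, see \cite[thm.\ A]{JS1}. They defined an index with values in this group and proved that it is additive up to an error term, see \cite[thm.\ A]{JS2} and the extension in \cite{FJS}.

We denote their group by $K_R$, the index by $\ind$, and the error term by $\theta : \K_0(\md E) \rightarrow K_R$; see Definition \ref{def:K}. Writing $x^g$ for the element of the group ring $\BZ[K_R]$ given by $g \in K_R$, we get a map
\begin{equation}
\label{equ:universal}
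  \rho_R(c) = x^{\ind c} \sum_e \chi\big(\Gr_e(Gc)\big) x^{\theta(e)}.
\end{equation}
For $p \in \add R$ put $w(p) = \ind p + \ind \tau p$. Our first result says how far $\rho_R$ is from being a generalised frieze.

\bigskip
{\bf Theorem A. }
{\em
Let $\tau c \rightarrow b \rightarrow c$ be an AR triangle. If there is a triangle $c \rightarrow p \rightarrow q \rightarrow \Sigma c$ with $p,q \in \add R$, then
\[
  \rho_R(\tau c)\rho_R(c) - \rho_R(b) = x^{w(p) - w(q)}.
\]
If there is no such triangle, then $\rho_R(\tau c)\rho_R(c) - \rho_R(b) = 0$.
}
\bigskip

This is Theorem \ref{thm:A}. In the $2$-Calabi-Yau case we have $w = 0$, so $\rho_R$ is a generalised frieze; this much can also be obtained by combining Pescod's argument with \cite{JS2}. The real problem is whether there are any variables. Without $T$ there is no finite presentation to count with, and $K_R$ could conceivably be a torsion group.

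To state the answer, let $\Gamma \subseteq \BQ^m$ be a subgroup of rank $m$. Then $\BZ[\Gamma]$ consists of the Laurent polynomials in $x_1,\ldots,x_m$ with exponent vectors in $\Gamma$. We say that $\rho : \obj\sC \rightarrow \BZ[\Gamma]$ {\em uses all the variables} if the ring $\BZ[\Gamma]$ is generated by the values of $\rho$ together with the inverse of one value which is a monomial. This forces $m$ of the values to be algebraically independent. Let $\langle R \rangle \subseteq \K_0(\sC)$ be the subgroup generated by the classes of the $R_i$. Our main result is the following.

\bigskip
{\bf Theorem B. }
{\em
Let $s$ be the number of orbits of $\Sigma^{-1}\tau$ on the indecomposable objects of $\sC$ which consist of summands of $R$. Let $m$ be an integer with
\[
  0 \leq m \leq s + \rank\big(\K_0(\sC)/\langle R \rangle\big).
\]
Then there are a subgroup $\Gamma \subseteq \BQ^m$ of rank $m$ and maps $\alpha,\beta$ with values in $\BZ[\Gamma]$, frieze-like for each AR triangle, such that $\rho$ is a generalised frieze using all the variables. If $\K_0(\sC)$ is finitely generated, then one can take $\BZ[\Gamma] = \BZ[x_1^{\pm 1},\ldots,x_m^{\pm 1}]$.

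In particular, if $\sC$ is $2$-Calabi-Yau then $s = r$, so one can take $m = r$ for every rigid object $R$.
}
\bigskip

This is proved in Theorem \ref{thm:B}. It contains \cite[thm.\ B]{HJ2}, since $\K_0(\sC)$ is finitely generated when there is a cluster tilting object. It also applies to cluster tubes, which were singled out in \cite[rmk.\ 2.2]{HJ2} as lying beyond the method used there.

The number $s$ cannot be improved. For all $0 \leq s \leq r$ there is an example in which no generalised frieze of any kind has more than $s$ algebraically independent values, see Example \ref{exa:sharp}. Our maps satisfy Condition F, and for such maps the finite generation hypothesis cannot simply be omitted, see Example \ref{exa:rational}. We have not decided whether other frieze-like maps always permit integer exponents.

The first question in \cite[sec.\ 4]{HJ2} asks for the rank of $\K_0^{\spl}(\add T)/N$. Theorem \ref{thm:C} and Remark \ref{rmk:question} give the following answer.

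\bigskip
{\bf Theorem C. }
{\em
Assume that $\sC$ has a cluster tilting object, or has only finitely many indecomposable objects up to isomorphism. Then
\[
  \rank K_R = r + \rank\big(\K_0(\sC)/\langle R \rangle\big).
\]
In the situation of \cite[thm.\ B]{HJ2}, this is the rank of $\K_0^{\spl}(\add T)/N$.
}
\bigskip

Finally, Theorem \ref{thm:D} extends Pescod's multiplication formula to extension spaces of any dimension, with no cluster tilting or Calabi-Yau hypothesis.

\bigskip
{\bf Theorem D. }
{\em
Let $p \in \add R$ and $c \in \sC$, put $d = \dim \sC(p,\Sigma c)$, and assume that $k = \BC$ or $d = 1$. Then
\[
  d \cdot \rho_R(p)\rho_R(c)
  = \int_{\BP\sC(p,\Sigma c)} \rho_R(b_\gamma)\,d\chi
  + x^{w(p)} \int_{\BP\sC(c,\tau p)} \rho_R(b'_\delta)\,d\chi,
\]
where $c \rightarrow b_\gamma \rightarrow p \xrightarrow{\gamma} \Sigma c$ and $\Sigma^{-1}\tau p \rightarrow b'_\delta \rightarrow c \xrightarrow{\delta} \tau p$ are triangles.
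}
\bigskip

Sections \ref{sec:universal} to \ref{sec:multiplication} prove Theorems A to D, in this order. Section \ref{sec:examples} contains the examples, including Figure \ref{fig:tube}, and Section \ref{sec:questions} lists what remains open.

\section{The map $\rho_R$ is a generalised frieze up to monomials}
\label{sec:universal}

The aim of this section is Theorem A. We also show that the values of $\rho_R$ essentially generate $\BZ[K_R]$.

\begin{Setup}
\label{set:blanket}
The objects $k$, $\sC$, $R$, $E$, $G$ are as in the introduction, and $\sR = \add R$. Triangles are always distinguished. The rank of an abelian group $L$ is $\dim_{\BQ} L \otimes \BQ$.

We identify $E$-modules with contravariant linear functors on $\sR$. The simple module at $R_i$ is $S_i$, with projective cover $P_i$ and injective envelope $I_i$. In $\K_0(\md E)$ we have $[M] = \sum_i \dim M(R_i)\,[S_i]$.

By Serre duality and rigidity,
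\begin{equation}
\label{equ:rigid}
  \sC(R,\tau R) \cong \Hom_k\big(\sC(R,\Sigma R),k\big) = 0.
\end{equation}
The functor $\tau$ sends triangles to triangles up to signs, since Serre functors are exact \cite{BK}.
\end{Setup}

\begin{Definition}
[The group $K_R$]
\label{def:K}
Let $K_R$ be the quotient of $\K_0^{\spl}(\sC) \oplus \K_0(\md E)$ by the subgroup generated by the elements
\[
  \big(\, [a] - [b] + [c] \,,\, [\Im \sC(R,\gamma)] \,\big),
\]
one for each triangle $a \xrightarrow{f} b \xrightarrow{g} c \xrightarrow{\gamma} \Sigma a$. The image of $[c] \in \K_0^{\spl}(\sC)$ is denoted $\ind c$, and the image of $e \in \K_0(\md E)$ is denoted $\theta(e)$. Thus each triangle gives
\begin{equation}
\label{equ:relation}
  \ind b = \ind a + \ind c + \theta[\Im \sC(R,\gamma)].
\end{equation}
\end{Definition}

\begin{Lemma}
\label{lem:index}
\begin{enumerate}
  \item For each $c \in \sC$ we have $\ind c + \ind \Sigma c = -\theta[Gc]$.
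  \item If $\tau c \rightarrow b \rightarrow c$ is an AR triangle, then $\ind b - \ind \tau c - \ind c$ equals $0$ if $c \notin \sR$, and equals $\theta[S_i]$ if $c = R_i$. In particular, $K_R$ is generated by the indices of objects.
  \item If $c \rightarrow p \rightarrow q \rightarrow \Sigma c$ is a triangle with $p,q \in \sR$, then
  \[
    \ind \tau c - \ind \Sigma c = w(p) - w(q).
  \]
\end{enumerate}
Definition \ref{def:K} and parts (1) and (2) are also valid if $R$ is not rigid.
\end{Lemma}

\begin{proof}
(1) Apply Equation \eqref{equ:relation} to $c \rightarrow 0 \rightarrow \Sigma c \xrightarrow{1} \Sigma c$.

(2) The module $\Im\sC(R,\gamma)$ is the cokernel of $\sC(R,b) \rightarrow \sC(R,c)$. The image of this map consists of the morphisms which are not split epimorphisms. So the cokernel is $0$ if $c \notin \sR$ and $S_i$ if $c = R_i$.

(3) There are triangles $p \rightarrow q \rightarrow \Sigma c \rightarrow \Sigma p$ and $\tau c \rightarrow \tau p \rightarrow \tau q \rightarrow \Sigma\tau c$. Their connecting morphisms are annihilated by $\sC(R,-)$, because $\sC(R,\Sigma p) = 0$ and $\sC(R,\tau q) = 0$. Hence $\ind \Sigma c = \ind q - \ind p$ and $\ind \tau c = \ind \tau p - \ind \tau q$. Now subtract.
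\end{proof}

\begin{Remark}
\label{rmk:JS}
Definition \ref{def:K} is a presentation of the group of J\o rgensen and Shah. Their group $K'$ is $\K_0^{\spl}(\sC)$ modulo the relations from triangles with $\sC(R,\gamma) = 0$. There is an obvious homomorphism $K' \rightarrow K_R$, which is surjective by Lemma \ref{lem:index}(2). By \cite[thm.\ A]{JS2}, Equation \eqref{equ:relation} holds in $K'$ for a suitable $\theta$, and this provides a left inverse. So $K' \cong K_R$. Our $\theta$ has the opposite sign of theirs.

Pescod's Condition F requires $\alpha(b) = \alpha(a \oplus c)\beta([\Ker Gf])$ for each triangle, see \cite[def.\ 2.1]{Pescod}. It forces $\alpha(c)$ to be a unit, as is seen from the triangle $c \rightarrow 0 \rightarrow \Sigma c$. Since $\Ker Gf = \Im\sC(R,\gamma)$, the pairs satisfying Condition F are precisely the pairs $\alpha = \varepsilon\ind$, $\beta = \varepsilon\theta$ where $\varepsilon : K_R \rightarrow A^{\times}$ is a group homomorphism.
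\end{Remark}

\begin{bfhpg}
[Grassmannians and AR triangles]
\label{bfhpg:facts}
Put $F(c) = \sum_e \chi\big(\Gr_e(Gc)\big)x^{\theta(e)}$, so $\rho_R(c) = x^{\ind c}F(c)$. By \cite[prop.\ 1.3]{HJ2} we have $\rho_R(a \oplus c) = \rho_R(a)\rho_R(c)$.

Let $\Delta = \tau c \rightarrow b \rightarrow c$ be an AR triangle. We need the following facts from \cite[lem.\ 1.12, lem.\ 2.4, rmk.\ 2.5]{HJ1}. They are put into this form in the proof of \cite[thm.\ 1.6]{HJ2}, and involve no condition on $\alpha$ and $\beta$.
\begin{enumerate}
  \item[(a)] If $c \notin \sR \cup \Sigma^{-1}\sR$, then $G(\Delta)$ is a short exact sequence. The difference $F(\tau c)F(c) - F(b)$ is $0$ if the sequence splits, and $x^{\theta[Gc]}$ otherwise.
  \item[(b)] If $c = \Sigma^{-1}R_i$, then $G(\Delta)$ is $0 \rightarrow \rad P_i \rightarrow P_i$.
  \item[(c)] If $c = R_i$, then $G(\Delta)$ is $I_i \rightarrow I_i/S_i \rightarrow 0$.
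\end{enumerate}
\end{bfhpg}

Let $\sX$ be the full subcategory of objects $c$ which admit a triangle $c \rightarrow p \rightarrow q \rightarrow \Sigma c$ with $p,q \in \sR$. It contains $\sR$ and $\Sigma^{-1}\sR$. Since $\sX = \Sigma^{-1}\sR * \sR$ and $\sC(\Sigma^{-1}\sR,\sR) = 0$, it is closed under direct summands by \cite[prop.\ 2.1]{IY}.

\begin{Lemma}
\label{lem:split}
Let $\Delta = \tau c \rightarrow b \xrightarrow{g} c$ be an AR triangle with $c \notin \sR \cup \Sigma^{-1}\sR$. Then $G(\Delta)$ splits if and only if $c \notin \sX$.
\end{Lemma}

\begin{proof}
We begin with two standard observations. An object $c' \in \sX$ sits in a triangle $\Sigma^{-1}p \rightarrow \Sigma^{-1}q \rightarrow c' \rightarrow p$, and $G$ turns this into a projective presentation
\[
  \sC(R,p) \rightarrow \sC(R,q) \rightarrow Gc' \rightarrow 0.
\]
Each projective presentation arises in this way, so each module is isomorphic to some $Gc'$. Moreover, a homomorphism $Gc' \rightarrow Gy$ corresponds to a morphism $\Sigma^{-1}q \rightarrow y$ which vanishes on $\Sigma^{-1}p$, and such a morphism extends to $c'$. So $\sC(c',y) \rightarrow \Hom_E(Gc',Gy)$ is surjective for each $y \in \sC$.

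Suppose $c \notin \sX$. Choose $u : c' \rightarrow c$ with $c' \in \sX$ and $Gu$ invertible. As $\sX$ is closed under summands, $u$ is not a split epimorphism, so it factors through $g$. Hence $Gg$ is a split epimorphism.

Suppose $c \in \sX$. Then $Gc \neq 0$, since otherwise $\Sigma^{-1}q \rightarrow c$ would be zero and $c$ would be a summand of $p$. If $Gg$ had a section, it would be $Gv$ for some $v : c \rightarrow b$. Then $gv$ would induce the identity on $Gc$, so it would not be nilpotent. Since $\End_{\sC}(c)$ is finite-dimensional and local, $gv$ would be invertible. This is impossible in an AR triangle.
\end{proof}

\begin{Theorem}
\label{thm:A}
Let $\tau c \rightarrow b \rightarrow c$ be an AR triangle. Then
\[
  \rho_R(\tau c)\rho_R(c) - \rho_R(b) =
  \left\{
    \begin{array}{cl}
      x^{\ind \tau c - \ind \Sigma c} & \mbox{ if $c \in \sX$,} \\[1mm]
      0 & \mbox{ if $c \notin \sX$.}
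    \end{array}
  \right.
\]
In the first case the exponent is $w(p) - w(q)$, for any triangle $c \rightarrow p \rightarrow q \rightarrow \Sigma c$ with $p,q \in \sR$.
\end{Theorem}

\begin{proof}
The last sentence is Lemma \ref{lem:index}(3).

Case (i): $c \notin \sR$. By Lemma \ref{lem:index}(2), the left hand side is
\[
  x^{\ind \tau c + \ind c}\big(F(\tau c)F(c) - F(b)\big).
\]
We claim that the bracket is $x^{\theta[Gc]}$ if $c \in \sX$ and $0$ if not. For $c \notin \Sigma^{-1}\sR$ this is \ref{bfhpg:facts}(a) and Lemma \ref{lem:split}. For $c = \Sigma^{-1}R_i$ it follows from \ref{bfhpg:facts}(b), because the proper submodules of $P_i$ are the submodules of $\rad P_i$. Finally, $\ind c + \theta[Gc] = -\ind\Sigma c$ by Lemma \ref{lem:index}(1).

Case (ii): $c = R_i$. Each non-zero submodule of $I_i$ contains $S_i$, so \ref{bfhpg:facts}(c) gives $F(c) = 1$ and $F(\tau c) = 1 + x^{\theta[S_i]}F(b)$. By Lemma \ref{lem:index}(2), the left hand side is therefore $x^{\ind\tau c + \ind c}$. Here $\ind c = -\ind\Sigma c$ because $Gc = 0$.
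\end{proof}

\begin{Proposition}
\label{pro:generate}
Put $R' = \Sigma^{-1}\tau R$. Then $GR' = 0$, and each element of $K_R$ has the form $\ind z - \ind p'$ with $Gz = 0$ and $p' \in \add R'$. The ring $\BZ[K_R]$ is generated by the values of $\rho_R$ and the inverse of $\rho_R(R') = x^{\ind R'}$.
\end{Proposition}

\begin{proof}
Equation \eqref{equ:rigid} says $GR' = 0$. Given $c \in \sC$, complete a left $\tau\sR$-approximation $\delta$ to a triangle
\[
  p' \rightarrow z \rightarrow c \xrightarrow{\delta} \tau p
  \;\;,\;\; p' = \Sigma^{-1}\tau p.
\]
If $u : R \rightarrow \Sigma c$ is non-zero, then Serre duality gives $v : \Sigma c \rightarrow \Sigma\tau R$ with $vu \neq 0$, and $v$ factors through $\Sigma\delta$. So $G\delta$ is injective. Together with $Gp' = 0$ this gives $Gz = 0$. Moreover, $\sC(R,\delta) = 0$ by Equation \eqref{equ:rigid}, whence $\ind c = \ind z - \ind p'$.

Lemma \ref{lem:index}(1) now gives $-\ind c = \ind(\Sigma z \oplus p')$. So the indices of objects form a subgroup of $K_R$, which is all of $K_R$ by Lemma \ref{lem:index}(2). This proves the first assertion.

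It follows that each monomial in $\BZ[K_R]$ is $\rho_R(z)\rho_R(p')^{-1}$. If $p' \oplus p'' \cong (R')^j$, then this equals $\rho_R(z \oplus p'')\rho_R(R')^{-j}$.
\end{proof}

\section{A reciprocity law provides frieze-like maps with many variables}
\label{sec:reciprocity}

Here we prove Theorem B. The main step is a lower bound on the rank of $K_R$, which comes from the following identity.

\begin{Definition}
For a triangle $\Delta = (a \xrightarrow{f} b \xrightarrow{g} c \xrightarrow{\gamma} \Sigma a)$, put
\[
  \partial\Delta = [a] - [b] + [c] \in \K_0^{\spl}(\sC).
\]
Define homomorphisms $\varphi_\Delta, \psi_\Delta : \K_0^{\spl}(\sC) \rightarrow \BZ$ by
\[
  \varphi_\Delta[y] = \dim\Im\sC(y,\gamma)
  \;\;,\;\;
  \psi_\Delta[y] = \dim\Im\sC(\gamma,\Sigma y).
\]
Let $\Pi$ be the free abelian group on the triangles in a skeleton of $\sC$. We extend $\partial\pi$, $\varphi_\pi$, $\psi_\pi$ linearly to $\pi \in \Pi$. Note that $\K_0(\sC) = \K_0^{\spl}(\sC)/\partial\Pi$.
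\end{Definition}

\begin{Lemma}
[Reciprocity]
\label{lem:reciprocity}
For all $\pi,\pi' \in \Pi$ we have
\[
  \varphi_{\pi'}(\partial\pi) = \psi_{\pi}(\partial\pi').
\]
\end{Lemma}

\begin{proof}
By linearity we can assume that $\pi$ and $\pi'$ are triangles
\[
  a \xrightarrow{f} b \xrightarrow{g} c \xrightarrow{\gamma} \Sigma a
  \;\;,\;\;
  a' \xrightarrow{f'} b' \xrightarrow{g'} c' \xrightarrow{\gamma'} \Sigma a'.
\]
Consider the functors $\Phi = \Im\sC(-,\gamma')$ and $\Psi = \Im\sC(\gamma,-)$. The two sides of the formula are the Euler characteristics of the complexes
\[
  \Phi(c) \rightarrow \Phi(b) \rightarrow \Phi(a)
  \;\;,\;\;
  \Psi(\Sigma a') \rightarrow \Psi(\Sigma b') \rightarrow \Psi(\Sigma c').
\]
We show that the complexes have isomorphic homology. The long exact sequences of the triangles give natural descriptions
\begin{align*}
  \Phi(y) & = \{\, u \in \sC(y,\Sigma a') \mid (\Sigma f')u = 0 \,\}
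            \cong \sC(y,c') \,/\, g'\sC(y,b'), \\
  \Psi(y) & = \{\, u \in \sC(c,y) \mid ug = 0 \,\}
            \cong \sC(\Sigma a,y) \,/\, \sC(\Sigma b,y)(\Sigma f).
\end{align*}
Consider the following subspaces of $\sC(c,\Sigma a')$.
\[
  U_1 = \{\, u \mid (\Sigma f')u = 0 \,\} \;,\;\;
  U_2 = \{\, u \mid ug = 0 \,\} \;,\;\;
  U = \{\, u \mid (\Sigma f')ug = 0 \,\}
\]
Thus $U_1 = \Phi(c)$ and $U_2 = \Psi(\Sigma a')$.

At the left hand term, the homology of each complex is $U_1 \cap U_2$.

At the right hand term, the quotient descriptions show that the homology of the first complex is
\[
  \sC(a,c') \,/\, \big( g'\sC(a,b') + \sC(b,c')f \big),
\]
and that the homology of the second is the same with $\Sigma$ applied to all objects and morphisms.

At the middle term, a cycle of the first complex is a morphism $v : b \rightarrow \Sigma a'$ with $vf = 0$ and $(\Sigma f')v = 0$. These are the morphisms $ug$ with $u \in U$. Such a cycle is a boundary if and only if $ug = u_1g$ for some $u_1 \in U_1$, that is, $u \in U_1 + U_2$. A cycle of the second complex is a morphism $v : c \rightarrow \Sigma b'$ with $(\Sigma g')v = 0$ and $vg = 0$. These are the morphisms $(\Sigma f')u$ with $u \in U$. Such a cycle is a boundary if and only if $(\Sigma f')u = (\Sigma f')u_2$ for some $u_2 \in U_2$, that is, $u \in U_1 + U_2$. So both homology spaces are $U/(U_1 + U_2)$.
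\end{proof}

The comparison of middle terms is the diagram chase familiar from the balance of Tate cohomology, see \cite{EEI}.

\begin{Definition}
[The group $V$]
\label{def:V}
If $\partial\pi' = 0$, then $\varphi_{\pi'}$ vanishes on $\partial\Pi$ by Lemma \ref{lem:reciprocity}. So
\[
  V = \{\, \varphi_{\pi'} \mid \pi' \in \Pi,\ \partial\pi' = 0 \,\}
\]
is a subgroup of $\Hom(\K_0(\sC),\BZ)$. It does not depend on $R$. Put
\[
  V_R = \Big\{\, \sum_i v[R_i] \cdot [S_i] \,\Big|\, v \in V \,\Big\} \subseteq \K_0(\md E).
\]
\end{Definition}

For instance, if $\Sigma^{2j}c \cong c$, then $V$ contains the alternating sum of the functions $\dim\sC(-,\Sigma^i c)$ over $0 \leq i < 2j$. Additive functions of this special kind were used in \cite{BKL}.

\begin{Theorem}
\label{thm:rank}
Let $R$ be any basic object with $r$ indecomposable summands, not necessarily rigid. There is an exact sequence
\[
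  0 \rightarrow V_R \rightarrow \K_0(\md E) \xrightarrow{\theta} K_R \rightarrow \K_0(\sC) \rightarrow 0,
\]
and $\rank V_R \leq \rank\langle R \rangle$. Consequently,
\begin{equation}
\label{equ:rank}
  \rank K_R = r - \rank V_R + \rank\K_0(\sC) \geq r + \rank\big(\K_0(\sC)/\langle R \rangle\big).
\end{equation}
\end{Theorem}

\begin{proof}
The subgroup of relations in Definition \ref{def:K} consists of the elements
\[
  \Big(\, \partial\pi \,,\, \sum_i \varphi_\pi[R_i] \cdot [S_i] \,\Big)
  \;\;,\;\; \pi \in \Pi.
\]
Hence the cokernel of $\theta$ is $\K_0^{\spl}(\sC)/\partial\Pi = \K_0(\sC)$. The kernel of $\theta$ consists of the second coordinates of those relations whose first coordinate is zero, so it is $V_R$.

Since the elements of $V$ are homomorphisms on $\K_0(\sC)$, the group $V_R$ is isomorphic to the image of the restriction map $V \rightarrow \Hom(\langle R \rangle,\BZ)$. This bounds its rank, and Equation \eqref{equ:rank} follows.
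\end{proof}

From now on $R$ is rigid again. We recall \cite[def.\ 1.4]{HJ2}.

\begin{Definition}
[Frieze-like maps]
\label{def:frieze_like}
The maps $\alpha,\beta$ are {\em frieze-like} for the AR triangle $\Delta = \tau c \rightarrow b \rightarrow c$ if they satisfy the following conditions.
\begin{enumerate}
  \item If $c \notin \sR$, then $\alpha(b) = \alpha(c \oplus \tau c)$.
  \item If $c \in \Sigma^{-1}\sR$, or if $c \notin \sR \cup \Sigma^{-1}\sR$ and $G(\Delta)$ does not split, then $\alpha(c \oplus \tau c)\beta([Gc]) = 1$.
  \item If $c = R_i$, then $\alpha(c \oplus \tau c) = 1$ and $\alpha(b) = \beta([S_i])$.
\end{enumerate}
\end{Definition}

Let $W \subseteq K_R$ be the subgroup generated by $w(R_1),\ldots,w(R_r)$.

\begin{Proposition}
\label{pro:frieze_like}
Let $A \neq 0$, let $\varepsilon : K_R \rightarrow A^{\times}$ be a group homomorphism, and put $\alpha = \varepsilon\ind$, $\beta = \varepsilon\theta$. The following are equivalent.
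\begin{enumerate}
  \item[(a)] $\varepsilon$ is trivial on $W$.
  \item[(b)] $\alpha$ and $\beta$ are frieze-like for each AR triangle.
  \item[(c)] The map $\rho$ of Equation \eqref{equ:CC} is a generalised frieze.
\end{enumerate}
\end{Proposition}

\begin{proof}
The map $\rho$ is $\rho_R$ followed by the ring homomorphism $\BZ[K_R] \rightarrow A$ induced by $\varepsilon$. So (a) implies (c) by Theorem \ref{thm:A}. Conversely, (c) and the case $c = R_i$ of Theorem \ref{thm:A} show that the unit $\varepsilon(w(R_i))$ is $0$ or $1$, hence $1$.

Condition (3) of Definition \ref{def:frieze_like} includes $\varepsilon(w(R_i)) = 1$, so (b) implies (a). Now assume (a). Conditions (1) and (3) follow from Lemma \ref{lem:index}(2). In condition (2) we have $c \in \sX$ by Lemma \ref{lem:split}, so parts (1) and (3) of Lemma \ref{lem:index} give
\[
  \ind c + \ind\tau c + \theta[Gc] = \ind\tau c - \ind\Sigma c \in W.
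\]
Applying $\varepsilon$ gives the required equation.
\end{proof}

\begin{Theorem}
\label{thm:B}
Let $s$ be the number of orbits of $\Sigma^{-1}\tau$ which consist of summands of $R$. Then
\[
  \rank(K_R/W) \geq s + \rank\big(\K_0(\sC)/\langle R \rangle\big).
\]
For each integer $m$ with $0 \leq m \leq \rank(K_R/W)$, there are a subgroup $\Gamma \subseteq \BQ^m$ of rank $m$ and maps $\alpha,\beta$ with values in $\BZ[\Gamma]$, frieze-like for each AR triangle, such that $\rho$ is a generalised frieze using all the variables. If $\K_0(\sC)$ is finitely generated, then one can take $\Gamma = \BZ^m$.
\end{Theorem}

\begin{proof}
Since $G(\Sigma^{-1}\tau R_i) = 0$, Lemma \ref{lem:index}(1) gives
\[
  w(R_i) = \ind R_i - \ind \Sigma^{-1}\tau R_i.
\]
So the $w(R_i)$ add up to zero over each of the $s$ orbits. The orbits are disjoint, whence $\rank W \leq r - s$. The inequality now follows from Equation \eqref{equ:rank}.

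Choose a surjective linear map $(K_R/W) \otimes \BQ \rightarrow \BQ^m$, and let $\Gamma$ be the image of $K_R$. It has rank $m$. If $\K_0(\sC)$ is finitely generated, then so is $K_R$ by Theorem \ref{thm:rank}, and after a change of basis $\Gamma = \BZ^m$.

Apply Proposition \ref{pro:frieze_like} to the composite $K_R \rightarrow \Gamma \subseteq \BZ[\Gamma]^{\times}$. It gives frieze-like maps and a generalised frieze $\rho$. The ring homomorphism $\BZ[K_R] \rightarrow \BZ[\Gamma]$ is surjective, so $\rho$ uses all the variables by Proposition \ref{pro:generate}.
\end{proof}

\begin{Remark}
\label{rmk:proper}
Integer exponents can also occur without finite generation. Suppose that $\sC$ is $2$-Calabi-Yau, and that for each $c$ we have $\sC(R,\Sigma^j c) = 0$ for $j \ll 0$. This holds in the bounded derived category of a K3 surface. Put
\[
  h_i(c) = \sum_{j \leq 0} (-1)^j \dim\sC(R_i,\Sigma^j c).
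\]
The long exact sequence of a triangle gives $h_i(a) - h_i(b) + h_i(c) = \dim\Im\sC(R_i,\gamma)$. So there is a surjection $K_R \rightarrow \BZ^r$ which sends $\ind c$ to $(h_1(c),\ldots,h_r(c))$ and $-\theta[S_i]$ to the $i$th basis vector. As $W = 0$, we can take $\Gamma = \BZ^r$.
\end{Remark}

\section{The exact number of variables in the presence of a cluster tilting object}
\label{sec:exact}

To obtain Theorem C, we use that the group $V$ is independent of $R$. It can therefore be determined from one convenient object.

\begin{Theorem}
\label{thm:C}
Assume that $\sC$ has a cluster tilting object, or has only finitely many indecomposable objects up to isomorphism. Then $\K_0(\sC)$ is finitely generated, $V$ has finite index in $\Hom(\K_0(\sC),\BZ)$, and
\[
  \rank K_R = r + \rank\big(\K_0(\sC)/\langle R \rangle\big).
\]
\end{Theorem}

\begin{proof}
Let $T$ be a basic cluster tilting object in the first case, and the sum of all the indecomposable objects in the second. Let $t$ be its number of indecomposable summands.

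The group $K_T$ is generated by the indices of these $t$ summands. In the first case this follows from Proposition \ref{pro:generate}, because $\sC(T,\Sigma z) = 0$ implies $z \in \add T$. In the second case it follows from Lemma \ref{lem:index}(2).

Now apply Theorem \ref{thm:rank} to $T$. The quotient $\K_0(\sC)$ of $K_T$ is finitely generated, and
\[
  t \geq \rank K_T = t - \rank V_T + \rank\K_0(\sC).
\]
Hence $\rank V \geq \rank V_T \geq \rank\K_0(\sC)$, so $V$ has finite index in $\Hom(\K_0(\sC),\BZ)$.

The restriction map $\Hom(\K_0(\sC),\BZ) \rightarrow \Hom(\langle R \rangle,\BZ)$ has finite cokernel. Therefore $\rank V_R = \rank\langle R \rangle$, and equality holds in Equation \eqref{equ:rank}.
\end{proof}

\begin{Remark}
\label{rmk:question}
In \cite[setup 2.1]{HJ2} there is a cluster tilting subcategory $\sT \supseteq \sR$ of a $2$-Calabi-Yau category, and $N \subseteq \K_0^{\spl}(\sT)$ is generated by the differences of the middle terms of the exchange triangles for the indecomposables outside $\sR$. By \cite[thm.\ A]{JS1} and Remark \ref{rmk:JS} we have $\K_0^{\spl}(\sT)/N \cong K_R$. So Theorem \ref{thm:C} gives the rank of this group when $\sT = \add T$.

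For example, in \cite[sec.\ 3]{HJ2} the category is the cluster category of type $A_5$, which has $\K_0(\sC) \cong \BZ$ by \cite{BKL}. The two summands of $R$ have their classes in $N$, so $\langle R \rangle = 0$. The rank is $2 + 1$, which explains the three variables found there.
\end{Remark}

\section{A multiplication formula for extension spaces of any dimension}
\label{sec:multiplication}

We turn to Theorem D. The formula is modelled on those of \cite{CK} and \cite{Palu2} for cluster tilting objects, and the proof is a double count of the same kind.

\begin{Setup}
Let $p \in \sR$ and $c \in \sC$. By Serre duality, $\sC(p,\Sigma c)$ and $\sC(c,\tau p)$ have the same dimension $d$. For non-zero elements $\gamma$ and $\delta$ of these spaces, choose triangles
\[
  c \rightarrow b_\gamma \rightarrow p \xrightarrow{\gamma} \Sigma c
  \;\;,\;\;
  \Sigma^{-1}\tau p \rightarrow b'_\delta \rightarrow c \xrightarrow{\delta} \tau p.
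\]
Up to isomorphism, the middle terms depend only on the lines $k\gamma$ and $k\delta$.

Assume $k = \BC$ or $d = 1$. For a constructible function $h$ put $\int h\,d\chi = \sum_y y \cdot \chi(h^{-1}(y))$. If $Y \rightarrow \BP^{d-1}$ is a projective morphism, then the Euler characteristic of the fibres is a constructible function with integral $\chi(Y)$. This is \cite[prop.\ 1]{MacPherson} for $k = \BC$, and is trivial for $d = 1$.
\end{Setup}

\begin{Theorem}
\label{thm:D}
The functions $\rho_R(b_\gamma)$ and $\rho_R(b'_\delta)$ are constructible, and
\[
  d \cdot \rho_R(p)\rho_R(c)
  = \int_{\BP\sC(p,\Sigma c)} \rho_R(b_\gamma)\,d\chi
  + x^{w(p)} \int_{\BP\sC(c,\tau p)} \rho_R(b'_\delta)\,d\chi.
\]
\end{Theorem}

\begin{proof}
Put $M = Gc$, so $M(p) = \sC(p,\Sigma c)$, and put $\mu = x^{\ind p + \ind c}$.

The submodule of $M$ generated by $\gamma$ is $M_\gamma = \Im\sC(R,\gamma)$. Since $Gp = 0$ we have $Gb_\gamma \cong M/M_\gamma$, and Equation \eqref{equ:relation} gives $\ind b_\gamma = \ind c + \ind p + \theta[M_\gamma]$. Hence
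\begin{equation}
\label{equ:first}
  \rho_R(b_\gamma) = \mu \sum_e \chi\{\, U \in \Gr_e(M) \mid \gamma \in U(p) \,\}\, x^{\theta(e)}.
\end{equation}

By Equation \eqref{equ:rigid} we have $G(\Sigma^{-1}\tau p) = 0$ and $\sC(R,\delta) = 0$. So $Gb'_\delta \cong \Ker G\delta$, and
\[
  \ind b'_\delta = \ind c + \ind\Sigma^{-1}\tau p = \ind c + \ind p - w(p).
\]
Let $\tr : \sC(p,\Sigma\tau p) \rightarrow k$ be the form which defines Serre duality. Then $\delta$ corresponds to the linear form $\ell_\delta(u) = \tr((\Sigma\delta)u)$ on $M(p)$. For $q \in \sR$ and $u \in M(q)$, we have $(\Sigma\delta)u = 0$ if and only if $\ell_\delta(uv) = 0$ for all $v : p \rightarrow q$. It follows that a submodule $U$ is contained in $\Ker G\delta$ if and only if $\ell_\delta$ vanishes on $U(p)$. Hence
\begin{equation}
\label{equ:second}
  x^{w(p)}\rho_R(b'_\delta) = \mu \sum_e \chi\{\, U \in \Gr_e(M) \mid \ell_\delta(U(p)) = 0 \,\}\, x^{\theta(e)}.
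\end{equation}

The sets in Equations \eqref{equ:first} and \eqref{equ:second} are the fibres over $\BP^{d-1}$ of two closed subvarieties of $\Gr_e(M) \times \BP^{d-1}$. This gives constructibility. The number $d_e = \dim U(p)$ is constant on $\Gr_e(M)$, and over $\Gr_e(M)$ the two subvarieties are the projectivisations of vector bundles of ranks $d_e$ and $d - d_e$. So their Euler characteristics add up to $d \cdot \chi(\Gr_e(M))$. Integrating and adding the two equations gives $d\mu F(c) = d \cdot \rho_R(p)\rho_R(c)$.
\end{proof}

\begin{Remark}
The factor $x^{w(p)}$ disappears in each generalised frieze from Theorem \ref{thm:B}. Also, $Gb_\gamma$ and $Gb'_\delta$ have smaller length than $Gc$. So for $k = \BC$, the formula determines $\rho_R$ recursively from the values $\rho_R(z) = x^{\ind z}$ on the objects with $Gz = 0$.
\end{Remark}

\section{Examples: a cluster tube, and the limits of Theorem B}
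\label{sec:examples}

We compute Figure \ref{fig:tube}, and then show that two features of Theorem B are necessary.

\begin{Example}
[The cluster tube of rank two]
This category is $2$-Calabi-Yau, has no cluster tilting objects, and has a tube of rank two as its AR quiver, see \cite[sec.\ 2]{BMV}. Let $R$ be an object at the mouth. It is rigid, $\Sigma^2R \cong R$, and $E \cong k[t]/(t^2)$. Let $S$ be the simple module.

We have $GR = 0$ and $G\Sigma R \cong E$, so Lemma \ref{lem:index}(1) gives $2\theta[S] = 0$. The AR triangles show that $\K_0(\sC)$ is generated by $[R]$. By Theorem \ref{thm:rank}, the group $K_R$ is generated by $\ind R$ and $\theta[S]$ and has rank at least one. So we can define $\varepsilon(\ind R) = x$ and $\varepsilon\theta[S] = 1$. As $E$ has three submodules,
\[
  \rho(R) = x \;\;,\;\; \rho(\Sigma R) = 3/x.
\]
Each morphism in $\sR$ is a direct sum of copies of $R \rightarrow 0$, $0 \rightarrow R$, $R \xrightarrow{1} R$, and $R \xrightarrow{t} R$. The last one is the connecting morphism of the AR triangle $\Sigma R \rightarrow b \rightarrow R$. So the indecomposable objects of $\sX$ are $R$, $\Sigma R$, and $b$. By Theorem \ref{thm:A}, the frieze relation has right hand side $1$ for the AR triangles ending in these three objects, and $0$ for all others. This determines Figure \ref{fig:tube} row by row.
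\end{Example}

\begin{Example}
[The number $s$ is optimal]
\label{exa:sharp}
Let $\sC_j$ be the category of finite-dimensional $\BZ/j$-graded vector spaces, triangulated with $\Sigma$ equal to the degree shift. Its Serre functor is the identity, so $\tau = \Sigma^{-1}$, and its AR triangles are $\Sigma^{-1}c \rightarrow 0 \rightarrow c$.

Given $0 \leq s \leq r$, let $\sC$ be the product of $s$ copies of $\sC_2$ and $r-s$ copies of $\sC_3$. Let $R$ be the sum of one indecomposable object from each factor. It is rigid. The functor $\Sigma^{-1}\tau = \Sigma^{-2}$ fixes the objects of $\sC_2$ and permutes the three indecomposables of $\sC_3$ cyclically. So exactly $s$ of its orbits consist of summands of $R$.

Let $\rho$ be any non-zero generalised frieze on $\sC$ with values in a field of characteristic zero. Then $\rho(\Sigma^{-1}c)\rho(c) \in \{1,2\}$ for each indecomposable $c$. The three values $y_0,y_1,y_2$ on a factor $\sC_3$ satisfy $y_0^2 = (y_0y_1)(y_0y_2)/(y_1y_2) \in \BQ$, so they are algebraic. The two values on a factor $\sC_2$ are algebraically dependent. Hence at most $s$ values of $\rho$ are algebraically independent. In particular, \cite[thm.\ B]{HJ2} becomes false if its hypotheses are just deleted.
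\end{Example}

\begin{Example}
[Condition F can force rational exponents]
\label{exa:rational}
Let $Q$ be the quiver with vertices $0,1,2,\ldots$ and with $2^i$ arrows between $i$ and $i+1$, all arrows starting at even vertices. It is locally finite and has no infinite paths. By \cite{LP}, the orbit category $\sC$ of its bounded derived category under $\tau^{-1}\Sigma$ is a $\Hom$-finite Krull-Schmidt $2$-Calabi-Yau triangulated category, in which the indecomposable projective representations $T_i$ generate a cluster tilting subcategory $\sT$. For $i \geq 1$, the middle term $b_i$ of the AR triangle ending in $T_i$ is
\[
  T_{i-1}^{\,2^{i-1}} \oplus T_{i+1}^{\,2^i}
\]
or the suspension of this object, according to the parity of $i$.

Let $R = T_0$, let $h : K_R \rightarrow \BZ$ be a homomorphism, and put $h_i = h(\ind T_i)$. Since $GT_i = 0$, Lemma \ref{lem:index} gives $\ind\Sigma T_i = -\ind T_i$ for all $i$, and $\ind b_i = 0$ for $i \geq 1$. Hence $h_{i-1} = -2h_{i+1}$ for $i \geq 1$. So each $h_i$ is divisible by all powers of $2$, and is zero.

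Each $c \in \sC$ sits in a triangle $t_1 \rightarrow t_0 \rightarrow c \rightarrow \Sigma t_1$ with $t_0,t_1 \in \sT$, and then $\ind c = \ind t_0 - \ind t_1$. Therefore $h = 0$. The units of $\BZ[x_1^{\pm 1},\ldots,x_m^{\pm 1}]$ are the monomials and their negatives. By Remark \ref{rmk:JS}, maps with values in this ring which satisfy Condition F can thus only take the values $\pm 1$. On the other hand, Theorem B provides a generalised frieze in one variable with rational exponents.
\end{Example}

\section{Questions}
\label{sec:questions}

The following problems are not settled by our methods.

\begin{enumerate}

\item Let $\sC$ be $2$-Calabi-Yau, with $\K_0(\sC)$ not finitely generated. Are there always frieze-like maps with values in $\BZ[x_1^{\pm 1},\ldots,x_r^{\pm 1}]$ for which $\rho$ uses all the variables? By Example \ref{exa:rational}, they would sometimes have to violate Condition F.

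\medskip

\item Equation \eqref{equ:rank} reduces the rank of $K_R$ to the group $V$. Is there a direct description of $V$ beyond the cases in Theorem \ref{thm:C}?

\medskip

\item Proposition \ref{pro:generate} determines the ring generated by the values of $\rho_R$ after one element has been inverted. What is the ring itself, and how does it change under mutation of $R$? Compare the last two questions in \cite[sec.\ 4]{HJ2}.

\end{enumerate}

\end{document}
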